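\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\db}{\overline{\partial}}
\newcommand{\IDA}{\mathrm{IDA}}
\newcommand{\BDA}{\mathrm{BDA}}
\newcommand{\VDA}{\mathrm{VDA}}

\begin{document}
\title[Radial averages, IDA and Hankel operators]{Radial averages, IDA and Hankel operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Virtanen that describes the bounded and the compact Hankel operators on weighted Fock spaces by the integral distance of the symbol to holomorphic functions. The main observation is that averages of the symbol over large balls converge, modulo affine functions, to an entire function. Taylor's formula then yields one local estimate for the operator, which serves for all exponents. No solution operator for $\db$ and no Carleson measure theorem is needed. Since convexity of the weight is not used either, the proof also confirms, for target exponents $q\ge1$, the conjectured extension to weights whose complex Hessian is comparable to the identity.
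\medskip

\noindent\textbf{MSC(2020):} Primary 47B35; Secondary 32A25, 32A37\\
\textbf{Keywords:} Fock space, Hankel operator, boundedness, compactness, mean value property
\end{abstract}

\maketitle

\section{Introduction}
Let $v$ be Lebesgue measure on $\Cn$, write $L^p=L^p(\Cn,dv)$, and let $\varphi\in C^2(\Cn)$ be real valued. For $0<p<\infty$, the space $L^p(\varphi)$ is defined by the condition
$$
 \|g\|_{p,\varphi}=\|ge^{-\varphi}\|_{L^p}<\infty,
$$
and its entire members form the Fock space $F^p(\varphi)$. With $P:L^2(\varphi)\to F^2(\varphi)$ the orthogonal projection, the Hankel operator with symbol $f$ is
$$
 H_fg=fg-P(fg).
$$
For Gaussian weights, the mean oscillation of $f$ decides whether $H_f$ and $H_{\bar f}$ are both bounded or both compact \cite{Ba05,HW18}. A single operator $H_f$ is harder to treat, because it does not change when an entire function is added to $f$. Hu and Virtanen \cite{HV23} solved this problem by means of the local distance from $f$ to holomorphic functions, a quantity that Luecking \cite{Lu92} had introduced on the disk. The purpose of this paper is to derive their theorem from the standard properties of the Bergman kernel by calculus alone.

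\subsection{Main results}
For $0<q<\infty$ and $r>0$, put
\begin{align*}
 M_{q,r}(f)(z)&=\Big(\frac1{v(B(z,r))}\int_{B(z,r)}|f|^q\,dv\Big)^{1/q},\\
 G_{q,r}(f)(z)&=\inf_h M_{q,r}(f-h)(z),
\end{align*}
where $h$ runs over the holomorphic functions on the ball $B(z,r)$. A function $f\in L^q_{\rm loc}$ belongs to $\IDA^{s,q}$ when $\|f\|_{\IDA^{s,q}}=\|G_{q,1}(f)\|_{L^s}$ is finite. For $s=\infty$ this space is called $\BDA^q$, and $\VDA^q$ is its subspace on which $G_{q,1}(f)$ vanishes at infinity.

Our only assumption on the weight is that, for some $c_1,c_2>0$,
\begin{equation}\label{weight}
 c_1|\xi|^2\le\sum_{j,k=1}^n\frac{\partial^2\varphi}{\partial z_j\partial\bar z_k}(z)\,\xi_j\bar\xi_k\le c_2|\xi|^2
 \qquad(z,\xi\in\Cn).
\end{equation}
The symbol class $\mathcal S\supset L^\infty$ is the one used in \cite{HV23}; see Section~\ref{s:hankel}.

\begin{theorem}\label{main1}
Assume \eqref{weight}, let $f\in\mathcal S$, and consider $H_f:F^p(\varphi)\to L^q(\varphi)$.

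{\rm(a)} Let $0<p\le q<\infty$ and $q\ge1$. Then $H_f$ is bounded exactly when $f\in\BDA^q$, and compact exactly when $f\in\VDA^q$. Moreover, $\|H_f\|\simeq\|f\|_{\BDA^q}$.

{\rm(b)} Let $1\le q<p<\infty$ and $s=pq/(p-q)$. Then boundedness of $H_f$, compactness of $H_f$ and the condition $f\in\IDA^{s,q}$ are equivalent. Moreover, $\|H_f\|\simeq\|f\|_{\IDA^{s,q}}$.

{\rm(c)} Let $0<p\le q\le1$ and $f\in L^\infty$. Then $\|H_f\|\le C\|f\|_{L^\infty}$, and $H_f$ is compact exactly when $f\in\VDA^q$.
\end{theorem}

This is Theorem~1.1 of \cite{HV23}, where it is assumed that the real Hessian form $Q$ of $\varphi$ satisfies $Q(\xi)\simeq|\xi|^2$. That assumption implies \eqref{weight}, since the sum in \eqref{weight} equals $(Q(\xi)+Q(i\xi))/4$. The boundedness criterion under \eqref{weight} alone is Conjecture~1 of \cite{HV23}. It was noted there for $q=2$, and Liu, Wang and Zeng \cite{LWZ26} recently obtained it for $p,q\ge1$ when $\varphi$ is a bounded and pluriharmonic perturbation of a weight with $Q(\xi)\simeq|\xi|^2$.

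Our lemmas also give quickly the second theorem of \cite{HV23}, which goes back to Berger and Coburn \cite{BC87} for the Gaussian weight and $p=q=2$.

\begin{theorem}\label{main2}
Assume \eqref{weight}, and let $0<p\le q<\infty$ or $1\le q<p<\infty$. For $f\in L^\infty$, the operators $H_f,H_{\bar f}:F^p(\varphi)\to L^q(\varphi)$ are either both compact or both noncompact.
\end{theorem}

\subsection{Approach}
The difficulty in Theorem~\ref{main1} is to pass from holomorphic approximation on small balls to a global estimate. In \cite{HV23} the local approximants are glued by a partition of unity to a smooth function $u$, and for each $g$ the $\db$-equation with data $g\,\db u$ is solved in $L^q(\varphi)$ by the Berndtsson--Andersson formula \cite{BA82}. This step requires convexity. That proof also uses Henkin's solution operator and local Bergman projections to change the radius $r$, the theory of $(p,q)$-Fock Carleson measures, and a second set of integral estimates for $q<1$. The recent papers \cite{LWX26,LWZ26} rely on the Berndtsson--Andersson operator as well.

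Here all of these tools are replaced by a statement about the symbol alone. Let $u_t$ be a radial average, at scale $t$, of a smoothed version $u$ of $f$. Then $\partial u_t/\partial t$ is an average of $\db u$. Two more derivatives produce the integrable factor $t^{-2}$, so $u_t$ converges modulo affine functions as $t\to\infty$, and the limit is entire. It follows that for each point $a$ there is an \emph{entire} function $h_a$ such that $f-h_a$ is controlled near $a$ and grows polynomially away from $a$. Now $H_f=H_{f-h_a}$, and the exponential decay of the Bergman kernel absorbs the polynomial growth. This gives all the upper bounds and the compactness, while the same functions $h_a$ take care of the change of radius.

The facts quoted in the proof of Theorem~\ref{main1} are listed in Section~\ref{s:prelim}. They do not involve the symbol, and all of them are also inputs in \cite{HV23}. For Gaussian weights the kernel bounds are read off an explicit formula; for general weights their published proofs use $L^2$ estimates for $\db$.

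Several ideas are borrowed. The lower bounds follow \cite{Lu92,HV23}: one divides by a reproducing kernel and, when $q<p$, uses random signs as in \cite{Lu93}, although Jensen's inequality suffices here in place of Khintchine's. Lemma~\ref{smallq} isolates an observation from the proof of part (c) in \cite{HV23}. With a constant in place of $h_a$, playing the kernel against the growth of the symbol is the usual treatment of symbols of bounded oscillation \cite{Ba05,Zh12}. The maximal function \eqref{star}, and the subtraction of Taylor polynomials to force convergence at large scales, are modeled on standard devices in the theory of function spaces \cite{Pe75,Pe76}. Large radial averages also appear in \cite[Section~6]{LWX26}, in a Liouville-type argument for bounded symbols.

Section~\ref{s:ida} constructs the functions $h_a$. Theorem~\ref{main1} is proved in Section~\ref{s:proof1} and Theorem~\ref{main2} in Section~\ref{s:proof2}. Section~\ref{s:remarks} shows that the condition $q\ge1$ cannot be dropped for unbounded symbols. Constants $C$ may depend on $n$, $\varphi$, the exponents and the radius $r$, but not on the functions or points involved, and $A\simeq B$ means $A/C\le B\le CA$.

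\section{Preliminaries}\label{s:prelim}
From now on $\varphi$ satisfies \eqref{weight}, and $K$ is the reproducing kernel of $F^2(\varphi)$.

\subsection{Weighted Fock spaces}
There are $\theta,r_0>0$ such that
\begin{align}
 |K(z,w)|&\le Ce^{\varphi(z)+\varphi(w)-\theta|z-w|} &&(z,w\in\Cn),\label{upper}\\
 |K(z,w)|&\ge C^{-1}e^{\varphi(z)+\varphi(w)} &&(|z-w|<2r_0).\label{lower}
\end{align}
See \cite{Ch91,De98} for \eqref{upper} and \cite{SV12} for \eqref{lower}. For $0<p<\infty$ and $g\in F^p(\varphi)$, one has the sub-mean value inequality
\begin{equation}\label{submean}
 |g(z)|^pe^{-p\varphi(z)}\le C\int_{B(z,1)}|g|^pe^{-p\varphi}\,dv;
\end{equation}
see \cite[Proposition~2.3]{SV12} and \cite[Theorem~2.1]{Is15}. We use it through the maximal function
\begin{equation}\label{star}
 g^*(a)=\sup_{w\in\Cn}|g(w)|e^{-\varphi(w)}e^{-\theta|w-a|/2}.
\end{equation}

\begin{lemma}\label{maximal}
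Let $0<p<\infty$ and $p\le t\le\infty$. Then $\|g^*\|_{L^t}\le C\|g\|_{p,\varphi}$ for $g\in F^p(\varphi)$. If $(g_j)$ is bounded in $F^p(\varphi)$ and tends to $0$ locally uniformly, then $g_j^*\to0$ pointwise.
\end{lemma}

\begin{proof}
By \eqref{submean},
$$
 g^*(a)^p\le C\int_{\Cn}|g(w)|^pe^{-p\varphi(w)}e^{-p\theta|w-a|/2}\,dv(w).
$$
This gives the cases $t=\infty$ and $t=p$, and hence those in between. The last claim holds because $g_j^*(a)\le\sup_{B(a,R)}|g_j|e^{-\varphi}+Ce^{-\theta R/2}\|g_j\|_{p,\varphi}$ for every $R>0$.
\end{proof}

\subsection{The Bergman projection}
By \eqref{upper}, the formula
$$
 Pu(z)=\int_{\Cn}K(z,w)u(w)e^{-2\varphi(w)}\,dv(w)
$$
defines an entire function whenever $ue^{-\varphi}$ is integrable or bounded. We need the reproducing property \cite[Corollary~3.7]{SV12}
\begin{equation}\label{reproduce}
 Pg=g\qquad(g\in F^1(\varphi)).
\end{equation}

\subsection{Hankel operators}\label{s:hankel}
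Put $k_a=e^{-\varphi(a)}K(\cdot,a)$. By \eqref{upper},
\begin{equation}\label{ka}
 |k_a(z)|e^{-\varphi(z)}\le Ce^{-\theta|z-a|},\qquad \|k_a\|_{p,\varphi}\le C.
\end{equation}
The linear span $\Gamma$ of the functions $k_a$ is dense in $F^p(\varphi)$ for $0<p<\infty$ \cite[Proposition~2.5]{HV20}. Let $\mathcal S$ be the class of measurable $f$ with $f\Gamma\subset L^1(\varphi)$. For $f\in\mathcal S$ the operator $H_f$ is defined on $\Gamma$. If it is bounded there, its continuous extension to $F^p(\varphi)$ is again called $H_f$. For $f\in L^\infty$ this extension is still given by $fg-P(fg)$, since convergence of $g$ in $F^p(\varphi)$ implies uniform convergence of $ge^{-\varphi}$.

\section{The space $\IDA$}\label{s:ida}
The weight plays no role in this section.

\subsection{Definitions and preliminary lemmas}
For $f\in L^q_{\rm loc}$, the infimum in $G_{q,r}(f)$ may be taken over holomorphic polynomials. Thus $G_{q,r}(f)$ is upper semicontinuous, and in particular measurable.

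Let $\kappa(z)=(1+|z|)^{-2n-1}$, so that $\kappa\in L^1\cap L^\infty$. If $0\le G\in L^s$ with $1\le s\le\infty$, then $b=\kappa*G$ satisfies
\begin{gather}
 \|b\|_{L^s}+\|b\|_{L^\infty}\le C\|G\|_{L^s},\label{young}\\
 b(z)\le(1+|z-a|)^{2n+1}b(a).\label{slow}
\end{gather}
If $G$ is bounded and vanishes at infinity, then so does $b$, by dominated convergence.

Fix a radial function $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho\,dv=1$, and set
$$
 A_tu(z)=\int u(z+tw)\rho(w)\,dv(w)\qquad(t\ge0).
$$
Let $\nabla^k$ denote the array of all real derivatives of order $k$ in $z$. For $\psi\in C_c^\infty(B(0,1))$ and $t>0$, changing variables and differentiating $\psi$ gives
\begin{equation}\label{smooth}
 \Big|\nabla^k\int u(z+tw)\psi(w)\,dv(w)\Big|\le C_{k,\psi}\,t^{-k}M_{1,t}(u)(z).
\end{equation}

\begin{lemma}\label{local}
Let $1\le q<\infty$, $f\in L^q_{\rm loc}$, $r=3\delta>0$ and $u=A_\delta f$. Then
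$$
 |\db u(z)|+M_{q,\delta}(f-u)(z)\le C\,G_{q,r}(f)(w)\qquad\text{whenever }|z-w|<\delta.
$$
\end{lemma}

\begin{proof}
Let $h$ be holomorphic on $B(w,r)\supset B(z,2\delta)$. By the mean value property, $u-h=A_\delta(f-h)$ on $B(z,\delta)$. By \eqref{smooth} and H\"older's inequality, this function and its gradient are bounded on $B(z,\delta)$ by $CM_{q,r}(f-h)(w)$. Now write $\db u=\db(u-h)$ and $f-u=(f-h)-(u-h)$, and take the infimum over $h$.
\end{proof}

\begin{lemma}\label{flow}
For $u\in C^\infty(\Cn)$,
\begin{equation}\label{dt}
 \frac{\partial}{\partial t}A_tu(z)=2\sum_{j=1}^n\int\frac{\partial u}{\partial\bar z_j}(z+tw)\,\bar w_j\rho(w)\,dv(w).
\end{equation}
\end{lemma}

\begin{proof}
As $\rho$ is radial, the smooth function $U(\lambda)=\int u(z+\lambda w)\rho(w)\,dv(w)$ of $\lambda=t+iy$ depends only on $|\lambda|$. On the real axis we therefore have $\partial U/\partial y=0$, that is, $\partial U/\partial t=2\,\partial U/\partial\bar\lambda$. By the chain rule this is \eqref{dt}.
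\end{proof}

\subsection{The decomposition}
The decomposition in \cite{HV23} controls only $\db$ of the smooth part of $f$. After an entire function is removed, all second derivatives can be controlled too.

\begin{theorem}\label{decomp}
Let $1\le q<\infty$, $r>0$ and $f\in L^q_{\rm loc}$. Suppose that $G=G_{q,r}(f)\in L^s$ for some $1\le s\le\infty$, and put $b=\kappa*G$. Then $f=h+f_1+f_2$, where $h$ is entire, $f_1\in C^\infty(\Cn)$, and
$$
 |\db f_1|+|\nabla^2f_1|+M_{q,1}(f_2)\le Cb\quad\text{on }\Cn.
$$
\end{theorem}

\begin{proof}
Take $u$ and $\delta$ from Lemma~\ref{local} and write $u_t=A_tu$, so that $u_0=u$. Choosing $w=z$ in that lemma, or averaging over $w$, we get
$$
 |\db u|\le CG\qquad\text{and}\qquad|\db u|+M_{q,\delta}(f-u)\le Cb.
$$
By \eqref{slow}, the values of $b$ on a ball of radius $1$ are comparable. Hence $|\db u_1|=|A_1\db u|\le Cb$, and integrating \eqref{dt} over $0<t<1$ gives $|u-u_1|\le Cb$. Covering a ball of radius $1$ by a fixed number of balls of radius $\delta$, we conclude that
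\begin{equation}\label{small}
 |\db u_1|+M_{q,1}(f-u_1)\le Cb.
\end{equation}

We now let $t\to\infty$. Applying \eqref{smooth} to \eqref{dt} and to $\db u_t=A_t\db u$ gives
\begin{equation}\label{large}
 \Big|\frac{\partial}{\partial t}\nabla^2u_t\Big|\le\frac C{t^2}\,M_{1,t}(\db u),
 \qquad
 |\nabla\db u_t|\le\frac Ct\,M_{1,t}(\db u).
\end{equation}
Here $\db u$ is bounded, because $b$ is. So the first inequality shows that $\nabla^2u_t$ converges uniformly on $\Cn$. Let $\ell_t$ be the first order Taylor polynomial of $u_t$ at $0$, in $z$ and $\bar z$. Then $u_t-\ell_t$ converges in $C^2$ on compact sets to a function $h$ with $\nabla h(0)=0$ and $\nabla^2h=\lim\nabla^2u_t$. The second inequality gives $\nabla\db h=0$. Thus $\db h\equiv\db h(0)=0$, and $h$ is entire.

Put $f_1=u_1-h$ and $f_2=f-u_1$. In view of \eqref{small}, only $\nabla^2f_1$ remains to be estimated. By \eqref{large} and Fubini's theorem,
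\begin{align*}
 |\nabla^2f_1(z)|&\le C\int_1^\infty\frac{dt}{t^{2n+2}}\int_{B(z,t)}G\,dv\\
 &\le C\int_{\Cn}\frac{G(w)\,dv(w)}{\max\{1,|z-w|\}^{2n+1}}\le Cb(z).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{entire}
Under the same hypotheses, for every $a\in\Cn$ there is an entire function $h_a$ such that
\begin{equation}\label{ha}
 M_{q,1}(f-h_a)(z)\le C(1+|z-a|)^{2n+3}\,b(a)\qquad(z\in\Cn).
\end{equation}
In particular,
\begin{equation}\label{radius}
 G_{q,1}(f)\le C\,\kappa*G_{q,r}(f).
\end{equation}
\end{corollary}

\begin{proof}
Let $T_a(z)=f_1(a)+\sum_j\frac{\partial f_1}{\partial z_j}(a)(z_j-a_j)$ and $h_a=h+T_a$. By Taylor's formula and \eqref{slow},
\begin{align*}
 |f_1(z)-T_a(z)|&\le C|z-a|\,|\db f_1(a)|+C|z-a|^2\sup_{[a,z]}|\nabla^2f_1|\\
 &\le C(1+|z-a|)^{2n+3}\,b(a).
\end{align*}
Since $f-h_a=(f_1-T_a)+f_2$ and $M_{q,1}(f_2)\le Cb$, another use of \eqref{slow} gives \eqref{ha}. Taking $z=a$ gives \eqref{radius}.
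\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:proof1}
The three cases share one upper and one lower estimate, which we prove first.

\begin{proposition}\label{key}
Let $f\in\mathcal S$ satisfy the hypotheses of Theorem~\ref{decomp}. Then
$$
 M_{q,1}(e^{-\varphi}H_fg)(a)\le C\,b(a)\,g^*(a)\qquad(g\in\Gamma,\ a\in\Cn).
$$
\end{proposition}

\begin{proof}
By Fubini's theorem and \eqref{ha},
\begin{align*}
 I&:=\int_{\Cn}|f-h_a|(w)\,e^{-\theta|w-a|/2}\,dv(w)\\
 &\le C\int_{\Cn}M_{1,1}(f-h_a)(z)\,e^{-\theta|z-a|/2}\,dv(z)\le Cb(a).
\end{align*}
Together with \eqref{ka}, this shows that $(f-h_a)g\in L^1(\varphi)$. Since $f\in\mathcal S$, it follows that $h_ag\in F^1(\varphi)$, and \eqref{reproduce} gives
$$
 H_fg=(f-h_a)g-P\big((f-h_a)g\big).
$$
Now use \eqref{upper} and the bound $|g(w)|e^{-\varphi(w)}\le g^*(a)e^{\theta|w-a|/2}$. For $z\in B(a,1)$ they yield
$$
 |H_fg(z)|e^{-\varphi(z)}\le Cg^*(a)\big(|f-h_a|(z)+I\big).
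$$
Take the $q$-th mean over $B(a,1)$ and apply \eqref{ha} at the point $a$.
\end{proof}

In the rest of this section and in the next, $(p,q)$ lies in one of the three ranges of Theorem~\ref{main1}, and
$$
 q_1=\max\{q,1\},\qquad \frac1s=\frac1q-\frac1{\max\{p,q\}}.
$$
Thus $s=\infty$ in cases (a) and (c), while $q<s<\infty$ in case (b).

\begin{corollary}\label{suff}
Let $f\in\mathcal S\cap L^{q_1}_{\rm loc}$ and $r>0$, and suppose that $G=G_{q_1,r}(f)\in L^s$. Then $H_f:F^p(\varphi)\to L^q(\varphi)$ satisfies $\|H_f\|\le C\|G\|_{L^s}$. It is compact if $s<\infty$ or if $G$ vanishes at infinity.
\end{corollary}

\begin{proof}
Let $b=\kappa*G$. We have $\|u\|_{L^q}=\|M_{q,1}(u)\|_{L^q}\le\|M_{q_1,1}(u)\|_{L^q}$ for every measurable $u$. So Proposition~\ref{key} with exponent $q_1$, H\"older's inequality and Lemma~\ref{maximal} give
\begin{equation}\label{master}
 \|H_fg\|_{q,\varphi}\le C\|bg^*\|_{L^q}\le C\|b\|_{L^s}\|g\|_{p,\varphi}
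\end{equation}
for $g\in\Gamma$. The norm bound follows from \eqref{young}. As $|g_1^*-g_2^*|\le(g_1-g_2)^*$, both inequalities in \eqref{master} persist on $F^p(\varphi)$.

Let $(g_j)$ lie in the unit ball of $F^p(\varphi)$. By \eqref{submean}, Montel's theorem and Fatou's lemma, we may pass to a subsequence that converges locally uniformly to some $g$ in this ball. Splitting the middle term of \eqref{master}, we get
$$
 \|H_f(g_j-g)\|_{q,\varphi}\le C\|b\,(g_j-g)^*\|_{L^q(B(0,R))}+C\|b\|_{L^s(\Cn\setminus B(0,R))}.
$$
The first term tends to $0$ as $j\to\infty$, by Lemma~\ref{maximal} and bounded convergence. Under either additional hypothesis, the second tends to $0$ as $R\to\infty$. Hence $H_fg_j\to H_fg$.
\end{proof}

\begin{lemma}\label{nec}
Let $f\in\mathcal S$, suppose that $H_f:F^p(\varphi)\to L^q(\varphi)$ is bounded, and put
$$
 \gamma(a)=\Big(\int_{B(a,2r_0)}|H_fk_a|^qe^{-q\varphi}\,dv\Big)^{1/q}.
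$$
Then $f\in L^q_{\rm loc}$ and
\begin{equation}\label{gamma}
 G_{q,r_0}(f)(z)\le C\gamma(a)\le C\|H_f\|\qquad(|z-a|<r_0).
\end{equation}
If $H_f$ is compact, then $G_{q,r_0}(f)$ vanishes at infinity.
\end{lemma}

\begin{proof}
By \eqref{lower}, $|k_a|\ge e^{\varphi}/C$ on $B(a,2r_0)\supset B(z,r_0)$. On this ball $h=P(fk_a)/k_a$ is holomorphic, and
$$
 |f-h|=|H_fk_a|/|k_a|\le C|H_fk_a|e^{-\varphi}.
$$
This and \eqref{ka} give $f\in L^q_{\rm loc}$ and \eqref{gamma}. If $H_f$ is compact, the functions $H_fk_a$ form a totally bounded subset of $L^q(\varphi)$. Therefore $\int_{|w|>R}|H_fk_a|^qe^{-q\varphi}\,dv\to0$ as $R\to\infty$, uniformly in $a$, and so $\gamma$ vanishes at infinity.
\end{proof}

\subsection{The case $0<p\le q<\infty$ and $q\ge1$}
\begin{proof}[Proof of Theorem~\ref{main1} {\rm(a)}]
Corollary~\ref{suff} with $r=1$ gives sufficiency of both conditions and $\|H_f\|\le C\|f\|_{\BDA^q}$. Conversely, if $H_f$ is bounded, then Lemma~\ref{nec} shows that $G_{q,r_0}(f)$ is bounded by $C\|H_f\|$, and that it vanishes at infinity when $H_f$ is compact. By \eqref{radius}, both properties pass to $G_{q,1}(f)$.
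\end{proof}

\subsection{The case $1\le q<p<\infty$}
\begin{proof}[Proof of Theorem~\ref{main1} {\rm(b)}]
If $f\in\IDA^{s,q}$, then $H_f$ is compact and $\|H_f\|\le C\|f\|_{\IDA^{s,q}}$ by Corollary~\ref{suff}.

Conversely, let $H_f$ be bounded. Enumerate the lattice $(r_0/\sqrt n)\mathbb Z^{2n}$ as $(a_j)$. The balls $B(a_j,r_0)$ cover $\Cn$, the balls $B(a_j,2r_0)$ have bounded overlap, and $\sum_je^{-\theta|z-a_j|}\le C$. Fix $N$ and put $\lambda_j=\gamma(a_j)^{s/p}$, so that
$$
 S:=\sum_{j\le N}\gamma(a_j)^s=\sum_{j\le N}\lambda_j^p=\sum_{j\le N}\lambda_j^q\gamma(a_j)^q.
$$
For $\varepsilon\in\{-1,1\}^N$, let $g_\varepsilon=\sum_{j\le N}\varepsilon_j\lambda_jk_{a_j}$. By \eqref{ka} and H\"older's inequality, $|g_\varepsilon(z)|^pe^{-p\varphi(z)}\le C\sum_{j\le N}\lambda_j^pe^{-\theta|z-a_j|}$, whence $\|g_\varepsilon\|_{p,\varphi}^p\le CS$. If $\mathbb E$ denotes the average over $\varepsilon$, then $\lambda_jH_fk_{a_j}=\mathbb E(\varepsilon_jH_fg_\varepsilon)$. Jensen's inequality now gives
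$$
 S\le\sum_{j\le N}\int_{B(a_j,2r_0)}\mathbb E|H_fg_\varepsilon|^qe^{-q\varphi}\,dv
 \le C\,\mathbb E\|H_fg_\varepsilon\|_{q,\varphi}^q\le C\|H_f\|^qS^{q/p}.
$$
Thus $S^{1/s}\le C\|H_f\|$ for every $N$, and \eqref{gamma} yields $\|G_{q,r_0}(f)\|_{L^s}\le C\|H_f\|$. By \eqref{radius} and \eqref{young}, $\|f\|_{\IDA^{s,q}}\le C\|H_f\|$.
\end{proof}

\subsection{The case $0<p\le q\le1$ with bounded symbols}
For bounded symbols, small exponents reduce to the exponent $1$.

\begin{lemma}\label{smallq}
If $f\in L^\infty$, $0<q\le1$ and $r>0$, then
$$
 G_{1,r/2}(f)\le C\|f\|_{L^\infty}^{1-q}\,G_{q,r}(f)^q.
$$
\end{lemma}

\begin{proof}
Comparison with $h=0$ shows that, in the infimum defining $G_{q,r}(f)(z)$, we may require $M_{q,r}(f-h)(z)\le\|f\|_{L^\infty}$. Then $M_{q,r}(h)(z)\le C\|f\|_{L^\infty}$, and subharmonicity of $|h|^q$ gives $|h|\le C\|f\|_{L^\infty}$ on $B(z,r/2)$. Hence $|f-h|\le C\|f\|_{L^\infty}^{1-q}|f-h|^q$ on this ball. Integrate and take the infimum.
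\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} {\rm(c)}]
Since $G_{1,1}(f)\le\|f\|_{L^\infty}$, the norm bound is contained in Corollary~\ref{suff}. If $f\in\VDA^q$, then $G_{1,1/2}(f)$ vanishes at infinity by Lemma~\ref{smallq}, and the same corollary shows that $H_f$ is compact. Conversely, if $H_f$ is compact, then $G_{1,r_0/2}(f)$ vanishes at infinity by Lemmas~\ref{nec} and~\ref{smallq}. By \eqref{radius},
$$
 G_{q,1}(f)\le G_{1,1}(f)\le C\,\kappa*G_{1,r_0/2}(f),
$$
so $f\in\VDA^q$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s:proof2}
We keep the two ideas of \cite[Section~5]{HV23}, namely smoothing at a large scale and the Ahlfors--Beurling operator, and apply them to the averages $A_t$.

By symmetry, we may assume that $H_f$ is compact and prove that $H_{\bar f}$ is. By Theorem~\ref{main1} and Lemma~\ref{smallq}, the bounded function $G=G_{q_1,1/2}(f)$ vanishes at infinity if $p\le q$, and lies in $L^s$ if $q<p$. Let $\delta=1/6$, $u=A_\delta f$ and $u_t=A_tu$. Lemma~\ref{local} and \eqref{smooth} give
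\begin{equation}\label{bc1}
 |\db u|+M_{q_1,\delta}(f-u)\le CG,\qquad |\nabla u_t|\le C\|f\|_{L^\infty}/t.
\end{equation}
On each ball of radius $\delta$, approximate $\bar f$ by the mean of $\bar u_t$ over the ball. Poincar\'e's inequality shows that, for every $t\ge0$,
\begin{equation}\label{bc2}
 G_{q_1,\delta}(\bar f)\le CG+M_{q_1,\delta}(u-u_t)+CM_{q_1,\delta}(\nabla u_t).
\end{equation}

\begin{proof}[Proof of the case $0<p\le q<\infty$]
Here $\db u$ vanishes at infinity. By \eqref{dt}, so does $u-u_t$ for each fixed $t$. Hence \eqref{bc1} and \eqref{bc2} give
$$
 \limsup_{z\to\infty}G_{q_1,\delta}(\bar f)(z)\le C\|f\|_{L^\infty}/t.
$$
Let $t\to\infty$ and apply Corollary~\ref{suff}.
\end{proof}

\begin{proof}[Proof of the case $1\le q<p<\infty$]
As $1<s<\infty$, the Ahlfors--Beurling operator is bounded on $L^s(\C)$; that is, $\|\partial\psi/\partial z\|_{L^s}\le C\|\partial\psi/\partial\bar z\|_{L^s}$ for $\psi\in C_c^\infty(\C)$ \cite[Chapter~V]{Ah06}. Using this in each variable, we obtain
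$$
 \|\nabla\psi\|_{L^s}\le C\|\db\psi\|_{L^s}
$$
for $\psi\in C_c^\infty(\Cn)$. Multiplying by cutoffs $\chi(\cdot/R)$ and letting $R\to\infty$ extends the inequality to all smooth $\psi\in L^s$. By \eqref{dt} and Minkowski's inequality, $\psi=u-u_t$ is such a function, and $\|\db\psi\|_{L^s}\le2\|\db u\|_{L^s}$. Thus $\|\nabla u-\nabla u_t\|_{L^s}\le C\|G\|_{L^s}$ for all $t$. Since $\nabla u_t\to0$ by \eqref{bc1}, Fatou's lemma gives $\nabla u\in L^s$. As $q<s$, estimate \eqref{bc2} with $t=0$ shows that $G_{q,\delta}(\bar f)\in L^s$, and Corollary~\ref{suff} applies.
\end{proof}

\section{Further remarks}\label{s:remarks}
Conjecture~1 of \cite{HV23} asserts that, under \eqref{weight}, the boundedness criteria in (a) and (b) hold for all $f\in\mathcal S$ and all $0<p,q<\infty$. Theorem~\ref{main1} proves this for $q\ge1$. For $q<1$ it fails, whatever $p$ and $\varphi$ are.

Indeed, take disjoint balls $B_j$ with centers $a_j=(j,0,\dots,0)$ and radii less than $r_0$, so small that $\sum_jj^qv(B_j)^{1-q}<\infty$. Let $f=j/v(B_j)$ on $B_j$ and $f=0$ elsewhere. Then $f\in\mathcal S$ by \eqref{ka}, and $f\in L^q$. Hence $G_{q,1}(f)\le M_{q,1}(f)\in L^q\cap L^\infty$, so that $f\in\IDA^{s,q}$ for all $q\le s\le\infty$. Also $\sup_a\|fk_a\|_{q,\varphi}<\infty$. If $H_f$ were bounded, the functions $P(fk_a)$ would therefore be bounded in $F^q(\varphi)$. This contradicts \eqref{submean}, because \eqref{lower} gives
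$$
 P(fk_{a_j})(a_j)\,e^{-\varphi(a_j)}=\int_{\Cn}f\,|k_{a_j}|^2e^{-2\varphi}\,dv\ge j/C.
$$

Theorem~\ref{main2} confirms Conjecture~2 of \cite{HV23}, on the Berger--Coburn phenomenon under \eqref{weight}, for the exponents that it lists. The range $q<\min\{p,1\}$ of that conjecture is not treated here.

\begin{thebibliography}{99}

\bibitem{Ah06} L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., Providence, RI, 2006.

\bibitem{Ba05} W.~Bauer, Mean oscillation and Hankel operators on the Segal-Bargmann space, \emph{Integral Equations Operator Theory} 52 (2005), 1--15.

\bibitem{BC87} C.~A. Berger and L.~A. Coburn, Toeplitz operators on the Segal-Bargmann space, \emph{Trans. Amer. Math. Soc.} 301 (1987), 813--829.

\bibitem{BA82} B.~Berndtsson and M.~Andersson, Henkin-Ramirez formulas with weight factors, \emph{Ann. Inst. Fourier} 32 (1982), 91--110.

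\bibitem{Ch91} M.~Christ, On the $\db$ equation in weighted $L^2$ norms in $\C^1$, \emph{J. Geom. Anal.} 1 (1991), 193--230.

\bibitem{De98} H.~Delin, Pointwise estimates for the weighted Bergman projection kernel in $\Cn$, using a weighted $L^2$ estimate for the $\db$ equation, \emph{Ann. Inst. Fourier} 48 (1998), 967--997.

\bibitem{HV20} Z.~Hu and J.~A. Virtanen, Fredholm Toeplitz operators with VMO symbols and the duality of generalized Fock spaces with small exponents, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 3163--3186.

\bibitem{HV23} Z.~Hu and J.~A. Virtanen, IDA and Hankel operators on Fock spaces, \emph{Anal. PDE} 16 (2023), no.~9, 2041--2077; arXiv:2111.04821.

\bibitem{HW18} Z.~Hu and E.~Wang, Hankel operators between Fock spaces, \emph{Integral Equations Operator Theory} 90 (2018), Paper No.~37.

\bibitem{Is15} J.~Isralowitz, Compactness and essential norm properties of operators on generalized Fock spaces, \emph{J. Operator Theory} 73 (2015), 281--314; arXiv:1305.7475.

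\bibitem{LWX26} G.~Liu, X.~Wang and J.~Xia, Approximation numbers of Hankel operators on weighted Fock spaces and the Berger--Coburn phenomenon, preprint, 2026, arXiv:2611.22271.

\bibitem{LWZ26} G.~Liu, X.~Wang and Z.~Zeng, Bergman kernels and Hankel operators on weighted Fock spaces in several complex variables, preprint, 2026, arXiv:2609.26810.

\bibitem{Lu92} D.~H. Luecking, Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk, \emph{J. Funct. Anal.} 110 (1992), 247--271.

\bibitem{Lu93} D.~H. Luecking, Embedding theorems for spaces of analytic functions via Khinchine's inequality, \emph{Michigan Math. J.} 40 (1993), 333--358.

\bibitem{Pe75} J.~Peetre, On spaces of Triebel-Lizorkin type, \emph{Ark. Mat.} 13 (1975), 123--130.

\bibitem{Pe76} J.~Peetre, \emph{New Thoughts on Besov Spaces}, Duke University, Durham, NC, 1976.

\bibitem{SV12} A.~P. Schuster and D.~Varolin, Toeplitz operators and Carleson measures on generalized Bargmann-Fock spaces, \emph{Integral Equations Operator Theory} 72 (2012), 363--392.

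\bibitem{Zh12} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, New York, 2012.

\end{thebibliography}
\end{document}
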